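\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{previewA}{Theorem \ref{thm:theory}}
\newtheorem*{previewB}{Theorem \ref{thm:cone}}
\newtheorem*{previewC}{Theorem \ref{thm:borel}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\tot}{\mathbf{t}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sch}{\mathfrak{s}}
\newcommand{\At}{\operatorname{At}}

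\begin{document}

\title{Global Structure Of The Effective Dense And Generic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective dense and generic reducibility compare functions using algorithms which may decline to answer on a set of density $0$. We study the global structure of the resulting degrees, in their uniform and non-uniform versions, for both sets and functions. We show that the first-order theory of each of these eight partial orders is computably isomorphic to true second-order arithmetic, and that each of their automorphisms is the identity on a cone. We also show that the uniform structures have no non-trivial Borel automorphism. The classical proofs of such results rely on each degree having only countably many predecessors, which is false here. We show that this failure is entirely due to the degrees of sets of density $0$, and that the ideal they generate can be recognized from the ordering.
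\end{abstract}

\maketitle

\section{Introduction}

Jockusch and Schupp \cite{JS} introduced the generic degrees to compare the difficulty of solving problems on a set of inputs of density $1$. Dzhafarov and Igusa \cite{DI} placed them in a wider family of robust reducibilities. Astor, Hirschfeldt and Jockusch \cite{AHJ} added the effective dense degrees, where an algorithm must announce the inputs on which it gives up.

Work on these structures has concentrated on particular configurations, such as quasiminimal degrees and minimal pairs \cite{AHJ,CI,Hirschfeldt,IgusaHyp,Royer}, and on the complexity of the reducibilities. Igusa \cite{IgusaHyp} proved that uniform generic reducibility is $\Pi^1_1$ complete. Gerdes \cite{Gerdes} proved the same for non-uniform effective dense reducibility on functions. He also showed that some effective dense degrees contain no set, and raised the possibility that the degrees of sets form a much simpler structure than the degrees of functions.

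Two questions about a degree structure as a whole are traditionally central: how complicated is its theory, and how much does the ordering remember about the individual degrees? For the Turing degrees, Simpson \cite{Simpson} answered the first. Nerode and Shore \cite{NS} showed that every automorphism is the identity on a cone, and rigidity was recently proved in \cite{OpenAI} using the representation theorem of Slaman and Woodin \cite{SW}. (See \cite{Anderson,KH} for related work on the truth-table degrees.) For the generic and effective dense degrees we know of no earlier result on either question, not even undecidability.

We now state our results. Let $\D$ be the partial order of effective dense degrees or of generic degrees, uniform or non-uniform, of sets or of functions.

\begin{previewA}
The first-order theory of $\D$ is computably isomorphic to true second-order arithmetic.
\end{previewA}

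Thus these theories are as complicated as possible, and by this measure the degrees of sets are no simpler than the degrees of functions. The next theorem makes no definability assumption on the automorphism.

\begin{previewB}
For every automorphism $\pi$ of $\D$ there is a degree $\mathbf p$ such that $\pi(\mathbf a)=\mathbf a$ for all $\mathbf a\geq\mathbf p$.
\end{previewB}

Call an automorphism \emph{Borel} if it is induced by a Borel map on representatives.

\begin{previewC}
If $\D$ is one of the uniform structures then the identity is its only Borel automorphism.
\end{previewC}

Along the way we show that an automorphism of $\D$ is determined by its action on the embedded Turing degrees. We do not prove full rigidity, and we explain what is missing in \S\ref{sec:future}.

The main difficulty is that a reduction never sees the part of its target which it declines to compute. A single program can therefore reduce continuum many functions to the same oracle, and lower cones can be uncountable. We deal with this by working modulo the degrees of sets of density $0$. For theorem \ref{thm:theory} this makes the sets we code countable. For theorem \ref{thm:cone} it locates the image of a degree up to an error of density $0$, and a separate argument then removes the error.

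\section{Definitions}

\subsection{Standard Notation}

Fix $\V=2$ or $\V=\omega$, according to whether $\D$ consists of degrees of sets or of functions. We add elements of $\V$ by adding binary digits modulo $2$, and we add elements of $\V^\omega$ pointwise, so $f+f=0$. We write $f\sd g=\{m: f(m)\neq g(m)\}$. The result of overwriting the beginning of $f$ with the string $\sigma$ is $\sigma\triangleright f$, and $\subseteq^*$ is inclusion up to a finite set. We identify a number with its set of predecessors.

We use the pairing function $\pair{k}{m}=2^k(2m+1)-1$. The $k$-th column of $S$ is $\{m:\pair km\in S\}$, and $(\bigoplus_i f_i)(\pair im)=f_i(m)$. The group of permutations of $\omega$ is $S_\infty$. A Cantor set is a non-empty perfect subset of $2^\omega$.

We use the following facts about Polish spaces from \cite{Kechris}, along with the Kuratowski--Ulam theorem and its consequence that a finite product of non-meager sets is non-meager.
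\begin{itemize}
\item Every non-meager set is \emph{everywhere non-meager} in some basic open $U$, that is, non-meager in each non-empty open subset of $U$. A Borel set containing it is then comeager in $U$.
\item A Baire measurable map is continuous on a comeager set. Sets in $\sigma(\mathbf\Sigma^1_1)$, the $\sigma$-algebra generated by the analytic sets, have the Baire property.
\item (Jankov--von Neumann) Every analytic relation has a $\sigma(\mathbf\Sigma^1_1)$-measurable choice function on its domain.
\item (Mycielski) Given countably many comeager subsets of finite powers of $2^\omega$, there is a Cantor set whose tuples of distinct points lie in all the given sets of the same arity.
\end{itemize}

\subsection{Density}

Partition $\omega$ into the blocks $I_n=[2^n-1,2^{n+1}-1)$ and put
\[
\mu_n(S)=\frac{|S\cap I_n|}{2^n},\qquad \norm S=\sup_n\mu_n(S),\qquad \I=\{S:\lim_n\mu_n(S)=0\}.
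\]
Then $\I$ is the ideal of sets of density $0$ (see \cite[\S5]{Gerdes}). We write $f\sim g$ if $f\sd g\in\I$. The following facts are elementary.

\begin{observation}\label{obs:ideal}
With the metric $\norm{S\sd T}$, the set $\I$ is a complete space in which the finite sets are dense. A union of members of $\I$ with summable norms is in $\I$. Hence, given $S_0,S_1,\ldots\in\I$, there is $S\in\I$ with $S_i\subseteq^*S$ for all $i$. A set is in $\I$ iff all of its columns are.
\end{observation}

We always give $\I$ this topology. Category in $\I$ is the topological form of the forcing with density bounds used in \cite{Gerdes}.

\subsection{The Reducibilities}\label{ssec:reducibilities}

A \emph{description} of $f\in\V^\omega$ is a restriction $f\res(\omega\setminus S)$ with $S\in\I$. We call $S$ its \emph{erased set}. Let $f^{\Box S}$ equal $\Box$ on $S$ and $f$ elsewhere. An \emph{oracle} for $f$ is a presentation of a description of $f$. In the effective dense case this means the function $f^{\Box S}$. In the generic case it means any enumeration of the graph of the description. In both cases $f^{\Box S}$ uniformly computes an oracle, and an oracle uniformly enumerates the description it presents.

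We write $f\leq g$ if every oracle for $g$ computes an oracle for $f$. In the uniform case a single functional must work for all oracles. For effective dense reducibility this is the definition in \cite{AHJ}. Generic reducibility is usually defined by asking that every description of $g$ be mapped to a description of $f$ by some enumeration operator (a single one in the uniform case). The two definitions agree, by \cite{IgusaPairs} in the uniform case and \cite[\S3]{AHJ} in the non-uniform case.

The degree of $f$ is $\dg(f)$. The order $\D$ has a least element $\mathbf 0$, and $\dg(f)\vee\dg(g)=\dg(f\oplus g)$. For $X\subseteq\omega$ let
\[
E(X)=\{\pair km:k\in X\},\qquad \tot(X)=\dg(E(X)).
\]
We apply this notation to functions and tuples by coding them as sets, and we call the degrees $\tot(X)$ \emph{total}. Every oracle for $E(X)$ uniformly computes $X$, so $\dg(f)\leq\tot(X)$ iff $X$ computes an oracle for $f$. This is the usual embedding of the Turing degrees \cite{JS,AHJ}. It preserves joins and has cofinal range.

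\begin{definition}
A degree is \emph{null} if it is $\dg(N)$ for some $N\in\I$. We write $\mathbf a\preceq\mathbf b$ if $\mathbf a\leq\mathbf b\vee\mathbf n$ for some null $\mathbf n$.
\end{definition}

After taking complements, the null degrees are the density-$1$ degrees of \cite{IgusaHyp}. An oracle for $N\in\I$ gives the answer $0$ on a set of density $1$, and every point of that set lies outside $N$. This yields the following.

\begin{observation}\label{obs:null}
Let $N,N'\in\I$. If $N\subseteq^*N'$ then $N\leq N'$. Also $\dg(N\cup N')=\dg(N)\vee\dg(N')$, so $\preceq$ is transitive. If $f\sd g=N$ then $f\leq g\oplus N$ and $N\leq f\oplus g$.
\end{observation}

\section{Null Degrees And Perfect Sets}

This section collects the tools shared by the three proofs.

\subsection{Removing Generic Parameters}

The first lemma adapts the classical fact that generic reals avoid cones.

\begin{lemma}\label{lem:avoid}
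Let $\mathcal X$ be a finite product of the spaces $2^\omega,\omega^\omega,S_\infty,\I$. For every functional $\Phi$ and basic open $U\subseteq\mathcal X$ there is a functional $\Phi_U$ such that, for all $Y$ and $f$, if $\Phi(Y,z)$ is an oracle for $f$ for comeager many $z\in U$ then $\Phi_U(Y)$ is an oracle for $f$.

Consequently, if $\mathbf a\leq\mathbf b\vee\tot(z)$ for non-meager many $z\in\mathcal X$ then $\mathbf a\leq\mathbf b$.
\end{lemma}
\begin{proof}
In $\I$ we take as basic open sets the balls with finite center and rational radius. We can effectively list basic open sets $U_0,U_1,\ldots\subseteq U$ so that each non-empty open subset of $U$ contains one of them. We can also uniformly enumerate the initial segments of points of $U$ and of each $U_i$. Call $z\in U$ good if $\Phi(Y,z)$ is an oracle for $f$. Every initial segment $\tau$ of a point of $U$ extends to a good point, so each value of $f$ asserted by $\Phi(Y,\tau)$ is correct. In the generic case it suffices to enumerate all these values.

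In the effective dense case we treat the block $I_n$ as follows. For each $i\leq n$ find an initial segment $\tau$ of a point of $U_i$ such that $\Phi(Y,\tau)$ converges on all of $I_n$. Output every value that one of these computations asserts, and output $\Box$ elsewhere. Fix $\eta>0$. By the Baire category theorem there are $n_0$ and $i$ such that densely many $z\in U_i$ are good and erase at most an $\eta$ fraction of every block beyond $n_0$. For $n>\max(n_0,i)$ the string found for $U_i$ extends to such a $z$. So our output erases at most an $\eta$ fraction of $I_n$.

For the last claim, let $\mathbf a=\dg(f)$ and $\mathbf b=\dg(g)$. In the uniform case one $\Phi$ witnesses the reduction for a set of $z$ which is everywhere non-meager in some $U$. For each oracle $Y$ for $g$ the set of good $z$ is Borel, hence comeager in $U$. So $\Phi_U$ reduces $f$ to $g$. In the non-uniform case we argue in the same way, choosing $\Phi$ and $U$ after $Y$.
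\end{proof}

Call a continuous map \emph{almost open} if the image of every non-empty open set has non-empty interior. Under such a map, preimages of meager sets are meager. Finite products and compositions of almost open maps are almost open.

\begin{lemma}\label{lem:half}
For $N\in\I$, the map $(W,T)\mapsto(N\cap W)\cup T$ from $2^\omega\times\I$ to $\I$ is almost open.
\end{lemma}
\begin{proof}
The map is continuous because the tails of $N$ have small norm. A non-empty open set contains $\{W\}\times B$, where $W$ is finite and $B$ is a ball around some $T_0$. Put $F=N\cap W$. Each $T'$ sufficiently close to $F\cup T_0$ contains $F$, and it is the image of $(W,T'\setminus(F\setminus T_0))\in\{W\}\times B$.
\end{proof}

\subsection{Recognizing Null Degrees}

Say that $\mathbf z$ \emph{collapses} $\mathbf r$ if $\{\mathbf x\vee\mathbf z:\mathbf x\leq\mathbf r\}$ is countable. Part (1) of the next lemma is a version of Igusa's splitting theorem for density-$1$ degrees \cite{IgusaHyp}.

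\begin{lemma}\label{lem:split}
Let $\mathbf n$ be null.
\begin{enumerate}
\item If $\mathbf c\nleq\mathbf z$ then there are $\mathbf n_0,\mathbf n_1$ with $\mathbf n=\mathbf n_0\vee\mathbf n_1$ and $\mathbf c\nleq\mathbf n_i\vee\mathbf z$ for $i<2$.
\item If $\mathbf z$ collapses $\mathbf n$ then $\mathbf n\leq\mathbf z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf n=\dg(N)$ with $N\in\I$, and put $\mathbf n_W=\dg(N\cap W)$. Then $\mathbf n=\mathbf n_W\vee\mathbf n_{\omega\setminus W}$, and $\mathbf n_W\leq\tot((N\cap W)\cup T)$ for all $T\in\I$. By lemmas \ref{lem:avoid} and \ref{lem:half}, if $\mathbf c\nleq\mathbf z$ then $\{W:\mathbf c\leq\mathbf n_W\vee\mathbf z\}$ is meager. For (1), choose $W$ so that neither it nor its complement is in this set. For (2), apply the same fact to each of the countably many degrees $\mathbf c=\mathbf n_W\vee\mathbf z$ other than $\mathbf z$. We find that $\mathbf n_W\leq\mathbf z$ for comeager many $W$, and hence for some $W$ and its complement.
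\end{proof}

In particular, every non-zero null degree has uncountably many predecessors.

\begin{lemma}\label{lem:collapse}
Suppose that $S\in\I$ and that $T\subseteq^*S$ whenever $T$ is the erased set of a $Y$-computable oracle. Then $\dg(S)$ collapses $\tot(Y)$. Every degree $\mathbf r$ is collapsed by a null degree, and the functions with degree below $\mathbf r$ lie in countably many $\sim$-classes.
\end{lemma}
\begin{proof}
Each $f$ with $\dg(f)\leq\tot(Y)$ has one of the countably many $Y$-computable oracles. If $f$ and $g$ share such an oracle then $f\sd g\subseteq^*S$, so $f\oplus S$ and $g\oplus S$ have the same degree. A suitable $S$ exists for every $Y$ by observation \ref{obs:ideal}.
\end{proof}

\begin{proposition}\label{prop:invariant}
Every automorphism $\pi$ of $\D$ satisfies $\mathbf a\preceq\mathbf b\iff\pi(\mathbf a)\preceq\pi(\mathbf b)$.
\end{proposition}
\begin{proof}
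A null degree $\mathbf n$ lies below every degree that collapses it. This property passes to $\pi(\mathbf n)$, which therefore lies below a null degree by lemma \ref{lem:collapse}. The same applies to $\pi^{-1}$.
\end{proof}

\subsection{Perfect Sets}

The next two lemmas are of a kind familiar from the study of products of Sacks forcing (see \cite{Baumgartner,KSZ}). A \emph{box} is a product of basic clopen sets. For a sequence $G$ and a set of indices $J$ we write $G_J=(G_i)_{i\in J}$.

\begin{lemma}\label{lem:canon}
Let countably many Baire measurable maps $\varphi\colon(2^\omega)^n\to\V^\omega$ be given, with $n$ finite and depending on $\varphi$. There are Cantor sets $P_0,P_1,\ldots$ such that each $\varphi$ is continuous on $\prod_{i<n}P_i$, and each point of this product lies in a box $U$ for which there is $J\subseteq n$ with
\begin{equation}\label{eq:canon}
\varphi(G)\sim\varphi(G')\iff G_J=G'_J\qquad\text{for all }G,G'\in U\cap\textstyle\prod_{i<n}P_i.
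\end{equation}
We may also require tuples of distinct points of $\bigcup_iP_i$ to lie in countably many prescribed comeager sets.
\end{lemma}
\begin{proof}
Fix $\varphi$. For a box $U$ and $J\subseteq n$ let $U^J=\{(G,G')\in U^2:G_J=G'_J\}$, which we view as a box in $(2^\omega)^{2n-|J|}$. Say that $J$ \emph{suffices} on $U$ if $\varphi(G)\sim\varphi(G')$ for comeager many pairs in $U^J$. This property passes to smaller boxes, and $n$ always suffices. The Kuratowski--Ulam theorem and the transitivity of $\sim$ give three further facts.
\begin{itemize}
\item If $J$ suffices and $J\subseteq J'$ then $J'$ suffices. Compare both members of a generic pair in $U^{J'}$ with a third point which agrees with them on $J$ and is otherwise generic.
\item If $J$ and $J'$ suffice then so does $J\cap J'$. Given a generic $(G,G')\in U^{J\cap J'}$, use a third point which agrees with $G$ on $J$, agrees with $G'$ on $J'$, and is otherwise generic.
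\item If the equivalent pairs are non-meager in $U^J$ then $J$ suffices on a smaller box. Indeed, they are comeager in some box $A\times B\times B'$, where $A$ holds the shared coordinates. Comparing with a generic point of $B'$ shows that $J$ suffices on $A\times B$.
\end{itemize}
Call $U$ \emph{settled} if no new sets suffice on any smaller box. Every box contains a settled one. On a settled $U$ there is a least $J$ that suffices. The equivalent pairs are then comeager in $U^{J'}$ if $J\subseteq J'$, and meager in $U^{J'}$ otherwise.

Apply Mycielski's theorem to the prescribed sets together with the following, for each $\varphi$: a comeager set on which $\varphi$ is continuous, the union of the settled boxes, and the complements of the meager sets of exceptions just described. Let the $P_i$ be disjoint Cantor subsets of the resulting set. Suppose that $U$ is settled and $G,G'\in U\cap\prod_{i<n}P_i$, and put $J'=\{i:G_i=G_i'\}$. Then $(G,G')$ is a point of $U^{J'}$ with distinct coordinates, so it is not an exception. This gives \eqref{eq:canon}.
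\end{proof}

\begin{lemma}\label{lem:cover}
Let $P_i$ be Cantor sets and let $S_e\colon\prod_{i\in\omega}P_i\to\I$ be Borel for each $e\in\omega$. There are Cantor sets $Q_i\subseteq P_i$ and $S\in\I$ such that $S_e(G)\subseteq^*S$ for all $e$ and all $G\in\prod_iQ_i$.
\end{lemma}
\begin{proof}
Identify each $P_i$ with $2^\omega$. All the $S_e$ are continuous on some $\mathcal G=\bigcap_kO_k$ with each $O_k$ dense and open. We keep a finite set of strings for each coordinate, starting with just the empty string. At stage $k$ we first replace each string of each coordinate $i<k$ by two incompatible extensions. Choosing one string per coordinate now gives $b_k$ boxes, where $b_k$ is finite and depends only on $k$. We treat these boxes in turn. For each, we extend finitely many strings so that the box lies in $O_k$ and, for $e\leq k$, the image under $S_e$ of its intersection with $\mathcal G$ has diameter less than $2^{-k}/b_{k+1}$. In the limit we get Cantor sets $Q_i$ with $\prod_iQ_i\subseteq\mathcal G$.

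Pick a point $G_\beta\in\prod_iQ_i$ in each box $\beta$. For $k\geq e$ let $T_{e,k}$ be the union of the sets $S_e(G_\beta)\sd S_e(G_{\beta'})$, where $\beta$ is a stage $k$ box and $\beta'\subseteq\beta$ is a stage $k+1$ box. Then $T_{e,k}\in\I$ and $\norm{T_{e,k}}\leq2^{-k}$. So the union of all the $T_{e,k}$ and the sets $S_e(G_\beta)$, for $\beta$ of stage $e$, is in $\I$. By continuity it contains $S_e(G)$ for every $G\in\prod_iQ_i$. Observation \ref{obs:ideal} gives a single $S$ for all $e$.
\end{proof}

When we apply this lemma to a Borel map into $2^\omega$, we first replace its values outside $\I$ by $\emptyset$.

\section{Complexity Of The Theory}

In this section we prove the following theorem.

\begin{theorem}\label{thm:theory}
The first-order theory of $\D$ is computably isomorphic to true second-order arithmetic.
\end{theorem}

As in the coding method of Slaman and Woodin \cite{SWcoding}, the aim is to simulate quantification over countable relations by quantification over degrees. We first define arbitrary countable families of total degrees over a fixed base. We then use generic members of such a family as keys, each of which unlocks one tuple of the relation being coded. Since lower cones can be uncountable, we also need a first-order guarantee that the domain of the relation is countable. This comes from lemma \ref{lem:split}.

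\subsection{Coding Total Degrees}

For degrees $\mathbf r,\mathbf u,\mathbf z$ put
\[
C(\mathbf r,\mathbf u,\mathbf z)=\{\mathbf x\vee\mathbf z:\mathbf x\leq\mathbf r\text{ and }\mathbf x\leq\mathbf u\}.
\]
Let $\At(\mathbf r,\mathbf u,\mathbf z)$ be the set of minimal elements of $C(\mathbf r,\mathbf u,\mathbf z)\setminus\{\mathbf z\}$.

\begin{proposition}\label{prop:keys}
There is a total degree $\mathbf z_0$ such that for every sequence of reals $(X_i)_{i\in\omega}$ there are $\mathbf r,\mathbf u$ with
\[
C(\mathbf r,\mathbf u,\mathbf z_0)=\{\mathbf z_0\vee\tot(X_J):J\subseteq\omega\text{ finite}\}.
\]
\end{proposition}
\begin{proof}
For $n\leq\omega$ and $G\in(2^\omega)^n$, let $\varphi^n_e(G)$ be the $e$-th partial $G$-computable function into $\V$, extended by the value $0$. These maps are Borel. Apply lemma \ref{lem:canon} to those with $n$ finite to get the sets $P_i$. Fix a countable dense set of \emph{reference points} in each $P_i$. Next obtain $Q_i$ and $S$ by applying lemma \ref{lem:cover} to the following maps of $G\in\prod_iP_i$:
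\begin{itemize}
\item the complement of the domain of the $e$-th partial $G$-computable function;
\item $\varphi^\omega_e(G)\sd\varphi^n_{e'}(G')$, where $G'$ comes from $(G_0,\ldots,G_{n-1})$ by replacing some coordinates, possibly none, by fixed reference points.
\end{itemize}
Let $Z$ compute $S$, the trees of the $P_i$ and $Q_i$, the reference points, and codes for the continuous maps $\varphi^n_e\res\prod_{i<n}P_i$. Put $\mathbf z_0=\tot(Z)$.

Given $(X_i)$, let $G_i\in Q_i$ be the path which follows a binary code for $X_i$ at the splitting nodes of $Q_i$. Then $G_i\oplus Z\equiv_TX_i\oplus Z$. Put $\mathbf r=\tot(G)$. As in Spector's construction of exact pairs, put $\mathbf u=\tot(G^*)$, where $G^*=\bigoplus_i(\sigma_i\triangleright G_i)$ for a sufficiently generic sequence of strings $\sigma_i$. Each $\tot(G_J)$ with $J$ finite lies below $\mathbf r$ and $\mathbf u$, which gives one inclusion.

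Conversely, suppose that $\dg(f)\leq\mathbf r,\mathbf u$. Then $f$ has a partial $G$-computable description $h$, say with index $e$, and a partial $G^*$-computable description $\Phi(G^*)$. These never disagree. By genericity there is $n$ such that $\Phi(\tau)$ never disagrees with $h$ for any string $\tau$ consistent with the first $n$ columns of $G^*$. On each input, take the first value found by searching through such $\tau$. This defines a partial function computable from $G'=(G_0,\ldots,G_{n-1})$ which agrees with $h$ on a set of density $1$. So there is $\varphi=\varphi^n_{e'}$ with $\varphi(G')\sim\varphi^\omega_e(G)$. By the choice of $S$ we have $f\sd\varphi(G')\subseteq^*S$.

Take $U\ni G'$ and $J$ as in \eqref{eq:canon}. We claim that $\dg(f)\vee\mathbf z_0=\tot(G_J)\vee\mathbf z_0$. Replace the coordinates of $G'$ outside $J$ by reference points to get $G''\in U$. Then $\varphi(G'')\sim\varphi(G')$, so also $f\sd\varphi(G'')\subseteq^*S$. Thus $G_J\oplus Z$ computes an oracle for $f$.

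For the other direction fix $k$ with $f\sd\varphi(G')\subseteq S\cup k$. Given an oracle $Y$ for $f$, consider the points $H\in U\cap\prod_{i<n}P_i$ such that $\varphi(H)$ contradicts no value given by $Y$ outside $S\cup k$. They form a $\Pi^0_1(Y\oplus Z)$ class containing $G'$. Each of them has $\varphi(H)\sim f$, and hence $H_J=G_J$. By compactness $Y\oplus Z$ computes $G_J$, uniformly in $Y$.
\end{proof}

\subsection{Coding Relations}

\begin{lemma}\label{lem:relations}
Let $\mathcal A$ be a countable antichain of degrees above $\mathbf z_0$ and let $R\subseteq\mathcal A^k$. There are $\mathbf r,\mathbf u,\mathbf v_1,\ldots,\mathbf v_k$ such that, for $\mathbf a_1,\ldots,\mathbf a_k\in\mathcal A$,
\[
R(\mathbf a_1,\ldots,\mathbf a_k)\iff\exists\mathbf w\in\At(\mathbf r,\mathbf u,\mathbf z_0)\ \bigwedge_{j=1}^k\mathbf a_j\leq\mathbf w\vee\mathbf v_j.
\]
\end{lemma}
\begin{proof}
If $R$ is empty take $\mathbf r=\mathbf u=\mathbf 0$. Otherwise list $R$, allowing repetitions, as $(\dg(f_{i,1}),\ldots,\dg(f_{i,k}))_{i\in\omega}$. Choose a sufficiently generic array of functions $g_{i,j}\in\V^\omega$ and put
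\[
X_i=(g_{i,1},\ldots,g_{i,k}),\qquad\mathbf v_j=\dg\Bigl(\bigoplus_i(f_{i,j}+g_{i,j})\Bigr).
\]
Take $\mathbf r,\mathbf u$ from proposition \ref{prop:keys}. The $X_i$ are Turing independent over $Z$, so $\At(\mathbf r,\mathbf u,\mathbf z_0)$ consists of the degrees $\mathbf w_i=\mathbf z_0\vee\tot(X_i)$.

Let $H_{i,j}$ consist of $X_i$ and the sequence $(f_{i',j}+g_{i',j})_{i'\neq i}$. Since $\mathbf z_0\leq\dg(f_{i,j})$, we have
\[
\dg(f_{i,j})\leq\mathbf w_i\vee\mathbf v_j\leq\dg(f_{i,j})\vee\tot(H_{i,j}).
\]
The map taking the array to $H_{i,j}$ is continuous and open. So by lemma \ref{lem:avoid}, for a generic array the only member of $\mathcal A$ below $\mathbf w_i\vee\mathbf v_j$ is $\dg(f_{i,j})$.
\end{proof}

\subsection{Verification}

\begin{definition}
A triple $(\mathbf r,\mathbf u,\mathbf z)$ is a \emph{frame} if for every $\mathbf x\leq\mathbf r,\mathbf u$ with $\mathbf x\nleq\mathbf z$ there is $\mathbf c\nleq\mathbf z$ such that, whenever $\mathbf x=\mathbf x_0\vee\mathbf x_1$, we have $\mathbf c\leq\mathbf x_0\vee\mathbf z$ or $\mathbf c\leq\mathbf x_1\vee\mathbf z$.
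\end{definition}

\begin{lemma}\label{lem:frames}
If $(\mathbf r,\mathbf u,\mathbf z)$ is a frame then $\At(\mathbf r,\mathbf u,\mathbf z)$ is countable. For every $\mathbf z\geq\mathbf z_0$ there is a frame $(\mathbf r,\mathbf u,\mathbf z)$ for which this set is infinite.
\end{lemma}
\begin{proof}
In a frame, lemma \ref{lem:split}(1) shows that every null degree below $\mathbf r$ and $\mathbf u$ is below $\mathbf z$. Suppose that $f\sim g$ both have degree below $\mathbf r$ and $\mathbf u$. Then so does $f\sd g$, and hence $\dg(f)\vee\mathbf z=\dg(g)\vee\mathbf z$. By lemma \ref{lem:collapse}, $C(\mathbf r,\mathbf u,\mathbf z)$ is countable.

Given $\mathbf z\geq\mathbf z_0$, choose $(X_i)$ Turing independent over some $Y$ with $\mathbf z\leq\tot(Y)$. Take $\mathbf r,\mathbf u$ from proposition \ref{prop:keys}. Then $J\mapsto\mathbf z\vee\tot(X_J)$ is an isomorphism from the finite sets under union onto $C(\mathbf r,\mathbf u,\mathbf z)$ under join. If $\mathbf x\vee\mathbf z$ corresponds to $J\neq\emptyset$, then $\mathbf c=\tot(X_i)$ for any $i\in J$ satisfies the definition of a frame.
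\end{proof}

\begin{proof}[Proof of theorem \ref{thm:theory}]
Let $\theta$ be a sentence of second-order arithmetic. Let $\theta'$ be the sentence of pure second-order logic saying that, if the universe is infinite, then some relations make it a model of the second-order Peano axioms and of $\theta$. Translate $\theta'$ into a first-order formula about $\mathbf r,\mathbf u,\mathbf z$ as follows. Individual variables range over $\At(\mathbf r,\mathbf u,\mathbf z)$. Each relation quantifier becomes a block of quantifiers over all the parameters in the formula of lemma \ref{lem:relations}, including the one in the place of $\mathbf z_0$. Let $\theta^*$ say that there is $\mathbf m$ such that every frame with $\mathbf z\geq\mathbf m$ satisfies this translation.

For a frame with $\mathbf z\geq\mathbf z_0$, lemmas \ref{lem:relations} and \ref{lem:frames} show that the translated quantifiers range over all relations on a countable set. If $\theta$ is true then $\mathbf m=\mathbf z_0$ witnesses $\theta^*$. If $\theta$ is false then each $\mathbf m$ is refuted by a frame with $\mathbf z=\mathbf m\vee\mathbf z_0$ and $\At(\mathbf r,\mathbf u,\mathbf z)$ infinite. So $\theta\mapsto\theta^*$ gives a one-one reduction. There is also one in the other direction, since $\leq$ is definable in second-order arithmetic. Myhill's isomorphism theorem completes the proof.
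\end{proof}

\section{Automorphisms Fix A Cone}

We now turn to automorphisms.

\begin{theorem}\label{thm:cone}
For every automorphism $\pi$ of $\D$ there is a degree $\mathbf p$ such that $\pi(\mathbf a)=\mathbf a$ for all $\mathbf a\geq\mathbf p$.
\end{theorem}

We cannot appeal to results about the Turing degrees, since we do not know that $\pi$ preserves totality. Instead we use proposition \ref{prop:invariant} to show that a representative of $\pi(\tot(X))$ agrees, off a set of density $0$, with one of countably many definable functions of $X$. Such a representative might still reveal $X$ only in the limit. However, the places where its guesses change form a null degree below it. A single degree bounds these null degrees for a perfect set of $X$, and this lets us compute $X$ outright. Finally, we pass from total degrees to all degrees.

\subsection{Reducibility Modulo Null Degrees}

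We first put reductions into a form which tolerates changes of density $0$. For a binary string $\sigma$ write $\norm S_\sigma=\norm{S\setminus|\sigma|}$. For rational $\epsilon>0$ and $S\in\I$ let
\[
U(\sigma,\epsilon,S)=\{T\in\I:\sigma\text{ is an initial segment of }T,\ T\supseteq S\setminus|\sigma|,\ \norm T_\sigma<\epsilon\}.
\]
A \emph{scheme} is a triple $\sch=(\Phi,\sigma,\epsilon)$, where $\Phi$ is an oracle machine enumerating pairs in $\omega\times\V$. Let $\sch(g,S)$ be the set of pairs enumerated by $\Phi(g^{\Box T})$ for some $T\in U(\sigma,\epsilon,S)$. It is enough to consider $T$ differing finitely from $S$, so this set is uniformly arithmetic in $g$ and $S$. It shrinks as $S$ grows, and
\begin{equation}\label{eq:blind}
g\sd g'\subseteq S\setminus|\sigma|\implies\sch(g,S)=\sch(g',S).
\end{equation}
Call the scheme \emph{plain} if $\sigma$ is empty and $\epsilon=8$. For plain schemes the norm bounds $\epsilon/4$, $\epsilon/2$ and $3\epsilon/4$ used below hold automatically.

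\begin{lemma}\label{lem:scheme}
If $f\leq g$ then there are a scheme $\sch=(\Phi,\sigma,\epsilon)$ and $S_0\in\I$ with $\norm{S_0}_\sigma<\epsilon/4$ such that
\begin{enumerate}
\item $\sch(g,S_0)$ is contained in the graph of $f$;
\item $\sch(g,S)$ contains a description of $f$ whenever $S\in\I$ and $\norm S_\sigma<3\epsilon/4$.
\end{enumerate}
In the uniform case we can take $\sch$ plain and $S_0=\emptyset$.
\end{lemma}
\begin{proof}
The uniform case is immediate. In the non-uniform case, $\I$ is the union of the countably many sets
\[
\mathcal S_\Phi=\{T\in\I:\Phi(g^{\Box T})\text{ enumerates a description of }f\}.
\]
Call the non-empty sets $U(\sigma,\epsilon,S)$ conditions. Suppose $T$ belongs to a condition. For all small $\eta$, and then all large $l$, the set $U(T\res l,\eta,T)$ is a condition containing $T$, it has diameter at most $2\eta$, and its closure lies in the original condition.

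Some $\mathcal S_\Phi$ must meet every subcondition of some condition $U(\sigma,\epsilon,S_0)$. Otherwise we could choose conditions with nested closures and vanishing diameters that avoid each $\mathcal S_\Phi$ in turn, contradicting the completeness of $\I$. By passing to a subcondition as above we may assume that $\norm{S_0}_\sigma<\epsilon/4$. Each pair in $\sch(g,S_0)$ is enumerated throughout some subcondition, and so by a member of $\mathcal S_\Phi$. This gives (1). For (2), note that $U(\sigma,\epsilon,S_0\cup S)$ is a subcondition.
\end{proof}

\begin{lemma}\label{lem:selectors}
There are $\sigma(\mathbf\Sigma^1_1)$-measurable maps $\psi_e\colon\V^\omega\to\V^\omega$, for $e\in\omega$, such that $\dg(f)\preceq\dg(g)$ implies $f\sim\psi_e(g)$ for some $e$. In particular, for each $\mathbf a$ only countably many $X$ satisfy $\tot(X)\preceq\mathbf a$.
\end{lemma}
\begin{proof}
Fix a scheme $\sch$ and a finite set $N'$. Use the Jankov--von Neumann theorem to choose, as a function of $g$, some $S\in\I$ such that $\norm S_\sigma<\epsilon/2$ and $\sch(g\oplus N',S)$ is a partial function. Let $\psi(g)$ be this partial function extended by $0$, and put $\psi(g)=0$ if there is no such $S$. These are our countably many maps.

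Suppose that $f\leq g\oplus N$ with $N\in\I$, and take $\sch,S_0$ from lemma \ref{lem:scheme}. Let $N'$ be an initial part of $N$ so long that $\Delta=(g\oplus N)\sd(g\oplus N')$ is disjoint from $|\sigma|$ and has norm less than $\epsilon/4$. By \eqref{eq:blind}, $S_0\cup\Delta$ is a possible choice of $S$. For every possible choice, $\sch(g\oplus N',S)$ contains $\sch(g\oplus N,S\cup\Delta)$, which contains a description of $f$. So $\psi(g)\sim f$. The last claim holds because $E(X)\sim E(X')$ implies $X=X'$.
\end{proof}

The next two lemmas extend Igusa's characterization of the hyperarithmetic sets \cite{IgusaHyp}, which rests on work of Solovay \cite{Solovay}. A \emph{radius} is a positive rational, which in the uniform case is required to be $2$. Put $B(g,\rho)=\{g'\sim g:\norm{g'\sd g}<\rho\}$. In the uniform case this is the whole $\sim$-class of $g$.

\begin{lemma}\label{lem:decode}
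Let $\mathcal P\subseteq\V^\omega\times\omega\times2$ be $\Pi^1_1(Y)$, let $\rho$ be a radius, and let $X\in2^\omega$. Suppose that, for every $m$, $\mathcal P(g',m,X(m))$ holds for all $g'\in B(g,\rho)$ and $\mathcal P(g,m,1-X(m))$ fails. Then $\tot(X)\preceq\dg(g)\vee\tot(Y)$.
\end{lemma}
\begin{proof}
Write $\neg\mathcal P(g',m,v)$ as $\exists w\in\omega^\omega\,\mathcal C(g',m,v,w)$ with $\mathcal C\in\Pi^0_1(Y)$. Choose witnesses $w_m$ for $\neg\mathcal P(g,m,1-X(m))$. Put $h=g\oplus\bigoplus_mw_m$ and $N=\{\pair kj:j<h(k)\}$, so that $N\in\I$. By searching for a $0$ in each column, any oracle for $N$ uniformly computes some $h'\geq h$. This supplies pointwise bounds for $g$ and for each $w_m$.

Suppose we are also given an oracle for $g$. We may assume that its erased set has norm less than $\rho$. This is automatic in the uniform case, and otherwise we fill in finitely many values. For each $m$ and $v$ consider the pairs $(g',w)$ which obey the bounds for $(g,w_m)$, such that $g'$ does not contradict the oracle and $\mathcal C(g',m,v,w)$ holds. They form an effectively compact class relative to our data. It is empty if $v=X(m)$, and otherwise it contains $(g,w_m)$. So we compute $X(m)$ by waiting for one of the two classes to become empty.
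\end{proof}

\begin{lemma}\label{lem:coanalytic}
There is a $\Pi^1_1$ relation $X\sqsubseteq g$ on $2^\omega\times\V^\omega$ such that
\begin{enumerate}
\item if $\tot(X)\leq\dg(g)$ and $g_1\sim g$ then $X\sqsubseteq g_1$;
\item if $X\sqsubseteq g$ then $\tot(X)\preceq\dg(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the $\Pi^1_1$ relations $\mathcal P_e\subseteq\V^\omega\times\omega\times2$. By number uniformization for $\Pi^1_1$ (see \cite{Moschovakis}) there are uniformly $\Pi^1_1$ relations $\mathcal P^*_e\subseteq\mathcal P_e$ such that $\mathcal P_e^*(g,m,v)$ holds for exactly one $v$ whenever $\mathcal P_e(g,m,v)$ holds for some $v$. Let $X\sqsubseteq g$ mean that there are $e$ and a radius $\rho$ with $\mathcal P_e^*(g',m,X(m))$ for all $m$ and all $g'\in B(g,\rho)$. This relation is $\Pi^1_1$, and (2) follows from lemma \ref{lem:decode}.

For (1), take $\sch,S_0$ for the reduction $E(X)\leq g$. Define a $\Pi^1_1$ relation by
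\[
\mathcal P(g',m,v)\iff\forall S\in\I\ \bigl(\norm S_\sigma<\epsilon/2\implies\exists j\ (\pair mj,v)\in\sch(g',S)\bigr).
\]
Suppose that $\Delta=g'\sd g$ is in $\I$, is disjoint from $|\sigma|$, and has norm less than $\epsilon/4$. Then $\mathcal P(g',m,X(m))$ holds, since $\sch(g',S)\supseteq\sch(g,S\cup\Delta)$. The set $S=S_0\cup\Delta$ refutes $\mathcal P(g',m,1-X(m))$. In the uniform case this applies to every $g'\sim g_1$ and we are done. Otherwise choose $l\geq|\sigma|$ with $\norm{(g_1\sd g)\setminus l}<\epsilon/8$, and use the relation $\mathcal P((g\res l)\triangleright g',m,v)$ with radius $\epsilon/8$.
\end{proof}

\subsection{Locating The Image Up To Density Zero}

\begin{proposition}\label{prop:coarse}
For every automorphism $\pi$ there is a real $P$ such that $\pi^{-1}(\tot(X))\preceq\tot(X\oplus P)$ for comeager many $X\in2^\omega$.
\end{proposition}
\begin{proof}
For fixed $e$, the sets $\{Y\in2^\omega:\psi_e(E(Y))\sim f\}$ have the Baire property and are disjoint for inequivalent $f$. So outside countably many $\sim$-classes of $f$, these sets are meager for every $e$. By proposition \ref{prop:invariant} and lemma \ref{lem:selectors}, each $\sim$-class contains a representative of $\pi^{-1}(\tot(Q))$ for only countably many $Q$. We can therefore fix $Q\in2^\omega$ such that, with $\mathbf q=\pi^{-1}(\tot(Q))$, the set $\{Y:\mathbf q\preceq\tot(Y)\}$ is meager. Fix $Q^*\in2^\omega$ with $\mathbf q\leq\tot(Q^*)$.

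For an array $G=(G_{n,i})_{n\in\omega,i<2}$ of sets put $G[X]=\bigoplus_nG_{n,X(n)}$ and $R_{n,i}=Q^*+G_{n,i}$. If $X(n)=i$ then $\mathbf q\leq\tot(G[X]\oplus R_{n,i})$. On the set where $X(n)\neq i$, the map $(G,X)\mapsto G[X]\oplus R_{n,i}$ is continuous and open. So by the Kuratowski--Ulam theorem we can fix $G$ such that, for comeager many $X$ and all $n,i$,
\[
X(n)\neq i\implies\mathbf q\not\preceq\tot(G[X]\oplus R_{n,i}).
\]

Let $h_{n,i}$ represent $\pi(\tot(R_{n,i}))$, and let $Y$ compute $Q$ and the array $(h_{n,i})$. For $X$ as above let $g$ represent $\pi(\tot(G[X]))$. If $X(n)=i$ then $\tot(Q)\leq\dg(g\oplus h_{n,i})$. Otherwise $\tot(Q)\not\preceq\dg(g\oplus h_{n,i})$, by proposition \ref{prop:invariant}. By lemma \ref{lem:coanalytic}, the relation
\[
\mathcal P(g',n,i)\iff Q\sqsubseteq g'\oplus h_{n,i}
\]
satisfies the hypothesis of lemma \ref{lem:decode}. Hence $\tot(X)\preceq\pi(\tot(G[X]))\vee\tot(Y)$. Now apply $\pi^{-1}$, and choose $P\geq_TG$ with $\pi^{-1}(\tot(Y))\leq\tot(P)$.
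\end{proof}

\subsection{Removing The Error}

\begin{proposition}\label{prop:totalcone}
Every automorphism $\pi$ fixes all total degrees in some cone.
\end{proposition}
\begin{proof}
Choose any representative $F(X)$ of $\pi(\tot(X))$ for each $X\in2^\omega$. Apply proposition \ref{prop:coarse} to $\pi^{-1}$ and put $\varphi_e(X)=\psi_e(E(X\oplus P))$. These maps are Baire measurable, and for comeager many $X$ there is $e$ with $F(X)\sim\varphi_e(X)$. Lemma \ref{lem:canon} gives a Cantor set $K_0$ of such $X$ on which, for every $e$,
\begin{itemize}
\item $\varphi_e$ is continuous;
\item $\limsup_n\mu_n(\varphi_e(X)\sd\varphi_e(X'))$ is continuous on pairs of distinct points;
\item near each point, $\varphi_e$ is either constant or injective modulo $\sim$.
\end{itemize}
The constant pieces account for countably many $\sim$-classes. By proposition \ref{prop:invariant} and lemma \ref{lem:selectors}, only countably many $X$ have $F(X)$ in one of these classes. Let $K_1\subseteq K_0$ be a Cantor set avoiding those $X$.

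\emph{Guessing at $X$.} Consider one of the countably many pairs $(\varphi,K)$ in which $\varphi=\varphi_e$ is injective modulo $\sim$ on the relatively clopen set $K\subseteq K_0$. For each $k$, the pairs $X',X''\in K$ with $X'\res k\neq X''\res k$ form a compact set. So there is a rational $\eta_k>0$ such that the limit superior above exceeds $\eta_k$ on all of them. By compactness again, we can partition $\omega$ into consecutive finite intervals $L_{k,0},L_{k,1},\ldots$ such that, for each such pair and each $j$,
\begin{equation}\label{eq:separate}
\mu_n(\varphi(X')\sd\varphi(X''))>\eta_k\quad\text{for some }n\in L_{k,j}.
\end{equation}
Let $M$ compute the tree of $K_0$, codes for the maps $\varphi_e\res K_0$, and these data for every pair $(\varphi,K)$.

Fix $X\in K_1$, and a pair $(\varphi,K)$ with $X\in K$ and $F(X)\sim\varphi(X)$. Say that a partial function \emph{fits} $X'\in K$ at $(k,j)$ if, for each $n\in L_{k,j}$, it is defined and equal to $\varphi(X')$ on more than a $1-\eta_k/2$ fraction of $I_n$. By \eqref{eq:separate}, all the points that $F(X)$ fits at $(k,j)$ have the same first $k$ bits. For each $k$, every description of $F(X)$ fits $X$ at $(k,j)$ for almost all $j$.

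Call $(k,j)$ \emph{stable} if $F(X)$ fits a single point of $K$ at both $(k,j)$ and $(k,j+1)$. Put
\[
N_X=\{\pair km:m\in I_j\text{ for some $j$ with $(k,j)$ not stable}\}.
\]
This set has finite columns, so it is in $\I$. Given $M$ and an oracle for $F(X)$, we output $0$ on $\pair km$, for $m\in I_j$, when the oracle's description fits a single point at both $(k,j)$ and $(k,j+1)$. This condition is decidable in the effective dense case and enumerable in the generic case. The outputs are correct, and they cover a cofinite part of each column. Therefore
\begin{equation}\label{eq:changes}
\dg(N_X)\leq\pi(\tot(X))\vee\tot(M).
\end{equation}

\emph{Bounding the changes.} Choose $M'$ with $\pi^{-1}(\tot(M))\leq\tot(M')$. Apply lemma \ref{lem:cover}, with maps depending on one coordinate, to the erased sets of the oracles computable from $X\oplus M'$. Together with lemma \ref{lem:collapse}, this gives a Cantor set $K_2\subseteq K_1$ and a single degree $\mathbf z$ which collapses $\tot(X\oplus M')$ for every $X\in K_2$. For these $X$, \eqref{eq:changes} shows that $\pi(\mathbf z)$ collapses $\dg(N_X)$. So $\dg(N_X)\leq\pi(\mathbf z)$ by lemma \ref{lem:split}(2).

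Fix $Y$ with $\pi(\mathbf z)\leq\tot(Y)$. Each $N_X$ has a $Y$-computable oracle. The set where that oracle fails to answer $0$ is in $\I$ and contains $N_X$. There are only countably many such sets, so there is one $S\in\I$ with $N_X\subseteq^*S$ for all $X\in K_2$. Choose $h(k)$ so that the $k$-th column of $S$ contains no block $I_j$ with $j\geq h(k)$.

Let $X\in K_2$. For all large $k$, every $(k,j)$ with $j\geq h(k)$ is stable. The first $k$ bits of the fitted points are therefore the same for all $j\geq h(k)$, and so they equal $X\res k$. We can thus compute $X\res k$ from $M\oplus h$ and any oracle for $F(X)$, by waiting until the oracle fits some point at some $(k,j)$ with $j\geq h(k)$. Hence
\[
\tot(X)\leq\pi(\tot(X))\vee\tot(M\oplus h)\qquad\text{for all }X\in K_2.
\]

\emph{The cone.} Let $T$ be the tree of $K_2$. Each $A\geq_TT$ is Turing equivalent to $X\oplus T$ for some $X\in K_2$. Applying $\pi^{-1}$ to the last inequality gives
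\[
\pi^{-1}(\tot(A))\leq\tot(A)\vee\pi^{-1}(\tot(M\oplus h\oplus T)).
\]
So $\pi^{-1}(\mathbf a)\leq\mathbf a$ for all sufficiently large total $\mathbf a$. The same argument for $\pi^{-1}$ gives $\pi(\mathbf a)\leq\mathbf a$ for all sufficiently large total $\mathbf a$. Together these give $\pi(\mathbf a)=\mathbf a$.
\end{proof}

\subsection{From Total Degrees To All Degrees}

The next proposition completes the proof of theorem \ref{thm:cone}. Taking $P=\emptyset$, it also shows that an automorphism is determined by its action on the total degrees.

\begin{proposition}\label{prop:base}
If an automorphism $\pi$ fixes every total degree above $\tot(P)$ then it fixes every degree above $\tot(P)$.
\end{proposition}
\begin{proof}
Let $F(f)$ represent $\pi(\dg(f))$. It suffices to show that $F(f)\leq f\oplus E(P)$ for all $f$, since the same argument applies to $\pi^{-1}$. If $Y$ is an oracle for $f$ then $\dg(f)\leq\tot(Y\oplus P)$. As $\pi$ fixes the latter degree, $Y\oplus P$ computes an oracle for $F(f)$. This finishes the non-uniform case. In the uniform case we cut $f$ into pieces on which any given oracle looks generic.

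\emph{One procedure for many functions.} A \emph{procedure} is a Turing functional relative to $P$ in the effective dense case, and an enumeration operator relative to $P$ in the generic case. Write $\Lambda(g,T)$ for the output of the procedure $\Lambda$ on the description of $g$ with erased set $T$. By the previous paragraph and \S\ref{ssec:reducibilities}, for all $g$ and $T\in\I$ some $\Lambda(g,T)$ describes $F(g)$. So for each $g$, some $\Lambda$ works for comeager many $T$ in some basic ball. Fix $\Lambda$ and a ball $U$, with center $T_0$ and radius $\epsilon$, which serve for a non-meager set $\mathcal A$ of $g$. We may assume that $\mathcal A$ is an everywhere non-meager subset of an open set $O$.

Let $\mathcal L$ be the Borel set of $(g,T)$ for which $\Lambda(g,T)$ describes some function. By the Kuratowski--Ulam theorem it is comeager in $O\times U$. If $g\in\mathcal A$, $T\in U$ and $(g,T)\in\mathcal L$, then $\Lambda(g,T)$ describes $F(g)$. This is because each value it asserts is asserted throughout a neighborhood of $T$.

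\emph{Cutting $f$ into pieces.} Using tails of residue classes, choose disjoint computable sets $C_1,\ldots,C_k$ of norm less than $\epsilon/2$ whose union is cofinite. For $W\in2^\omega$ let $C^W_l$, for $l<2k$, list the sets $C_i\cap W$ and $C_i\setminus W$. Fix $f$. Given $\bar g=(g_l)_{l<2k}$, let $f_l$ equal $f+g_l$ on $C^W_l$ and $g_l$ elsewhere. The map $(W,\bar g)\mapsto(W,(f_l)_{l<2k})$ is a homeomorphism. So for non-meager many $(W,\bar g)$, all the $f_l$ lie in $\mathcal A$. We always have $\dg(f)\leq\bigvee_l\dg(f_l)\vee\tot(W,\bar g,P)$, and hence
\[
\dg(F(f))\leq\bigvee_l\dg(F(f_l))\vee\tot(W,\bar g,P).
\]
Fix a functional $\Gamma$ which witnesses this on a non-meager set $\mathcal B$ of pairs $(W,\bar g)$ for which all the $f_l$ lie in $\mathcal A$.

Let $U'$ be the ball of radius $\epsilon/2$ around $T_0$. Suppose we are given an oracle $Y$ for $f$, with erased set $S$, and a parameter $z=(W,\bar g,\bar T)$ with $\bar T\in(U')^{2k}$. We can compute an oracle for each $f_l$ with erased set
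\[
T'_l=(S\cap C^W_l)\cup T_l\in U.
\]
Apply $\Lambda$ to these oracles and then apply $\Gamma$. This describes a single functional $\Phi(Y\oplus P,z)$.

For fixed $Y$, lemma \ref{lem:half} shows that each map $z\mapsto(f_l,T_l')$ is almost open. So for all but meager many $z\in\mathcal B\times(U')^{2k}$, every $(f_l,T'_l)$ is in $\mathcal L$, and then $\Phi(Y\oplus P,z)$ is an oracle for $F(f)$. Choose a basic open set in which $\mathcal B\times(U')^{2k}$ is everywhere non-meager. This set does not depend on $Y$, and for every $Y$ the successful $z$ are comeager in it. Lemma \ref{lem:avoid} now gives a uniform reduction of $F(f)$ to $f\oplus E(P)$.
\end{proof}

\section{Borel Automorphisms}

Throughout this section $\D$ is one of the uniform structures.

\begin{theorem}\label{thm:borel}
If $\D$ is one of the uniform structures then the identity is its only Borel automorphism.
\end{theorem}

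We borrow the central idea of \cite{OpenAI}. Category provides two fixed programs which simulate a group operation on the values of the automorphism. One iterates these programs to recover a given real, and then removes the generic parameters.

The recovery in \cite{OpenAI} reads a fixed bit of each iterate. That is impossible here, since an oracle may erase any given bit. What we can detect is a disagreement between two descriptions. We therefore work in $S_\infty$ and code the real by which of a sequence of words are trivial, using the commutator trick from the embedding theorem of Neumann and Neumann \cite{NN}.

\subsection{Recovering A Real}

\begin{proposition}\label{prop:recover}
Let $\pi$ be an automorphism. Suppose there is a Baire measurable $H\colon S_\infty\to\V^\omega$ with $\dg(H(x))=\pi(\tot(x))$ for all $x$. Then $\tot(X)\leq\pi(\tot(X))$ for all $X\subseteq\omega$.
\end{proposition}
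\begin{proof}
Fix a dense $G_\delta$ set $\mathcal G$ on which $H$ is continuous. For all $\gamma,x\in S_\infty$ we have
\[
H(\gamma x)\leq H(\gamma)\oplus H(x),\qquad H(x)\leq H(\gamma)\oplus H(\gamma x).
\]
That a given functional witnesses a reduction is a $\Pi^1_1$ condition. So there are functionals $\Theta,\Psi$, basic open sets $U_0,U_1$ and a dense $G_\delta$ set $\mathcal R\subseteq U_0\times U_1$ such that, for $(\gamma,x)\in\mathcal R$, we have $\gamma,x\in\mathcal G$ and $\Theta,\Psi$ witness these two reductions. There is a finite set $A$ such that every $\delta$ fixing $A$ pointwise satisfies $U_0\delta=U_0$ and $\delta U_1=U_1$. Identify $\omega\setminus A$ computably with $\mathbb Z\times\omega$.

Fix $X$. Given $\alpha,\beta\in S_\infty$, define four permutations which fix every point not mentioned:
\begin{itemize}
\item $s$ sends $(j,m)$ to $(j+1,m)$;
\item $a$ acts as $\alpha$ on $\{j\}\times\omega$ for each $j\in X$;
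\item $b$ acts as $\beta$ on $\{0\}\times\omega$;
\item $c$ acts as the commutator $[\alpha,\beta]$ on $\{0\}\times\omega$.
\end{itemize}
Let $\Delta$ be the group they generate, and put $w_n=[s^{-n}as^n,b]$. Then $w_n=c$ if $n\in X$, and $w_n=1$ otherwise.

Comeager many $z=(\gamma,x,\alpha,\beta)\in U_0\times U_1\times S_\infty^2$ satisfy
\begin{equation}\label{eq:generic}
(\gamma\delta,\delta'x)\in\mathcal R\text{ for all }\delta,\delta'\in\Delta,\qquad H(cx)\not\sim H(x).
\end{equation}
Indeed, the first condition is Borel, and for each $(\alpha,\beta)$ it holds for comeager many $(\gamma,x)$. Where it holds, the second condition is Borel too. If $H(cx)\sim H(x)$ then $\tot(c)\preceq\tot(x)$ by proposition \ref{prop:invariant}. For fixed $x$, lemma \ref{lem:selectors} leaves only countably many such $c$. Each value of the commutator is taken on a nowhere dense set of $(\alpha,\beta)$. So the Kuratowski--Ulam theorem gives \eqref{eq:generic}.

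Fix such a $z$. Suppose we are given oracles for $H(x)$, for $H(\gamma)$, and for $H(\gamma\delta)$ where $\delta$ ranges over the four generators and their inverses. Let $y\in\Delta x$. From an oracle for $H(y)$, the functional $\Theta$ at the pair $(\gamma\delta,y)$ produces an oracle for $H(\gamma\delta y)$. Then $\Psi$ at the pair $(\gamma,\delta y)$ produces an oracle for $H(\delta y)$. By iterating, we compute oracles for $H(cx)$ and for $H(w_nx)$, uniformly in $n$.

Since $H(cx)\not\sim H(x)$, the oracle for $H(w_nx)$ contradicts exactly one of our oracles for $H(x)$ and $H(cx)$. Waiting for the contradiction decides whether $n\in X$. The finitely many permutations $x,\gamma,\gamma\delta$ are computable from $X\oplus z$, so $\tot(X)\leq\pi(\tot(X\oplus z))$. Thus $\pi^{-1}(\tot(X))\leq\tot(X)\vee\tot(z)$ for non-meager many $z$. By lemma \ref{lem:avoid}, $\pi^{-1}(\tot(X))\leq\tot(X)$.
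\end{proof}

\subsection{Verification}

\begin{proof}[Proof of theorem \ref{thm:borel}]
Let the Borel map $F$ induce $\pi$. Proposition \ref{prop:recover} applies to $\pi$ with $H(x)=F(E(x))$. If it also applies to $\pi^{-1}$, then $\pi$ fixes every total degree and proposition \ref{prop:base} finishes the proof. So it remains to choose, measurably in $x\in S_\infty$, some $g$ with $\dg(F(g))=\tot(x)$.

We claim that $\dg(F(g))=\tot(x)$ iff there are a functional $\Lambda$ and a plain scheme $\sch$ satisfying the following.
\begin{enumerate}
\item $\Lambda(x)$ is an oracle for $F(g)$, and $\sch(F(g),\emptyset)$ is contained in the graph of $E(x)$.
\item $\Lambda(x)$ presents a description, and $\sch(f_x,S\cup S_x)$ contains a description of $E(x)$ for all $S\in\I$. Here $S_x$ is the erased set of the description presented by $\Lambda(x)$, and $f_x$ is its extension by $0$.
\end{enumerate}
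The forward direction follows from lemma \ref{lem:scheme} and \eqref{eq:blind}. Conversely, (1) gives $\dg(F(g))\leq\tot(x)$. From an oracle for $F(g)$ with erased set $S$ we can uniformly enumerate $\sch(F(g),S)$, by trying all finite strings whose entries other than $\Box$ have been supplied by the oracle. This set is correct by (1). It contains a description of $E(x)$ by (2) and \eqref{eq:blind}. So we can compute $x$, which proves the claim.

Condition (1) is Borel in $(x,g)$, and condition (2) is $\Pi^1_1$ in $x$ alone. For each $x$ take the least pair $(\Lambda,\sch)$ such that (2) holds and some $g$ satisfies (1). Such a pair exists because $\pi$ is onto. Then choose $g$ by the Jankov--von Neumann theorem. The resulting map is $\sigma(\mathbf\Sigma^1_1)$-measurable, as required.
\end{proof}

\section{Future Directions}\label{sec:future}

Every automorphism of the Turing degrees is induced by a Borel map \cite{SW}. For $\D$, theorem \ref{thm:cone} gives a real $P$ such that the image of $\tot(X)$ always has an oracle computable from $X\oplus P$. However, it gives no control over the values which that oracle erases, and those values can affect the degree. This is the gap between theorem \ref{thm:borel} and rigidity of the uniform structures.

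\begin{question}
Is $\D$ rigid? Could the answer depend on the continuum hypothesis, as it does for $\mathcal P(\omega)/\mathrm{fin}$?
\end{question}

The proof of proposition \ref{prop:recover} feeds the output of one reduction into the next. A non-uniform reduction may need a different program for each such input, and the construction in \cite[\S3]{Gerdes} shows how strongly the program can depend on the erased set.

\begin{question}
Does theorem \ref{thm:borel} hold for the non-uniform structures?
\end{question}

A positive answer to our last question would settle both of the others. By proposition \ref{prop:base} and the rigidity of the Turing degrees \cite{OpenAI}, an automorphism of $\D$ which maps the total degrees onto themselves is the identity.

\begin{question}
Are the total degrees definable in $\D$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Anderson} B.~A. Anderson, \emph{Automorphisms of the truth-table degrees are fixed on a cone}, J. Symbolic Logic 74 (2009), 679--688.

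\bibitem{AHJ} E.~P. Astor, D.~R. Hirschfeldt and C.~G. Jockusch, Jr., \emph{Dense computability, upper cones, and minimal pairs}, Computability 8 (2019). arXiv:1811.07172.

\bibitem{Baumgartner} J.~E. Baumgartner, \emph{Sacks forcing and the total failure of Martin's axiom}, Topology Appl. 19 (1985), 211--225.

\bibitem{CI} P. Cholak and G. Igusa, \emph{Density-1-bounding and quasiminimality in the generic degrees}, J. Symbolic Logic 82 (2017). arXiv:1512.09057.

\bibitem{DI} D.~D. Dzhafarov and G. Igusa, \emph{Notions of robust information coding}, Computability 6 (2017), 105--124.

\bibitem{Gerdes} P.~M. Gerdes, \emph{Comparing notions of dense computability on $\omega^\omega$ and $2^\omega$}, arXiv preprint, August 2025.

\bibitem{Hirschfeldt} D.~R. Hirschfeldt, \emph{A minimal pair in the generic degrees}, J. Symbolic Logic 85 (2020). arXiv:1910.05825.

\bibitem{IgusaPairs} G. Igusa, \emph{Nonexistence of minimal pairs for generic computability}, J. Symbolic Logic 78 (2013). arXiv:1202.2560.

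\bibitem{IgusaHyp} G. Igusa, \emph{The generic degrees of density-1 sets, and a characterization of the hyperarithmetic reals}, J. Symbolic Logic 80 (2015). arXiv:1402.3747.

\bibitem{JS} C.~G. Jockusch, Jr. and P.~E. Schupp, \emph{Generic computability, Turing degrees, and asymptotic density}, J. London Math. Soc. 85 (2012), 472--490.

\bibitem{KSZ} V. Kanovei, M. Sabok and J. Zapletal, \emph{Canonical Ramsey Theory on Polish Spaces}, Cambridge University Press, 2013.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KH} B. Kjos-Hanssen, \emph{Baire measurable functions and automorphisms of the truth-table degrees}, 2026. arXiv:2610.16059.

\bibitem{Moschovakis} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\bibitem{NS} A. Nerode and R.~A. Shore, \emph{Reducibility orderings: theories, definability and automorphisms}, Ann. Math. Logic 18 (1980), 61--89.

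\bibitem{NN} B.~H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{OpenAI} OpenAI, \emph{Rigidity of the Turing degrees}, preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Royer} T. Royer, \emph{Asymptotic Notions of Computability}, Ph.D. thesis, University of Chicago, 2025.

\bibitem{Simpson} S.~G. Simpson, \emph{First-order theory of the degrees of recursive unsolvability}, Ann. of Math. 105 (1977), 121--139.

\bibitem{SWcoding} T.~A. Slaman and W.~H. Woodin, \emph{Definability in the Turing degrees}, Illinois J. Math. 30 (1986), 320--334.

\bibitem{SW} T.~A. Slaman and W.~H. Woodin, \emph{Definability in Degree Structures}, manuscript, 2005.

\bibitem{Solovay} R.~M. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978), 99--122.

\end{thebibliography}

\end{document}
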